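# A short proof of the structure theorem for the level 0 crystal of modified quantum affine $\widehat{sl}_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nakashima's description of the level 0 part of the crystal base of $\widetilde U_q(\widehat{sl}_2)$, including its connected components, extremal vectors and Weyl group action. The argument rests on one identity for the distance between consecutive walls of a path.

## 1 Introduction

The modified quantum algebra $\widetilde U_q(\mathfrak g)=\bigoplus_\lambda U_q(\mathfrak g)a_\lambda$ goes back to [BLM]. Lusztig [L] constructed its canonical base, and Kashiwara [K2] studied the associated crystal. For affine $\mathfrak g$, the parts of non-zero level are governed by highest and lowest weight modules, while the level 0 part is not.

Nakashima [N1] determined the level 0 part for $\mathfrak g=\widehat{sl}_2$. He realized the crystal by paths and showed that its connected components are certain explicit sets $\mathcal P_{m,l}(n;\vec t;\vec c)$. He found their extremal vectors and the Weyl group action on these, and he identified each component with a component of $\mathrm{Aff}(B^{\otimes n})$, where $B$ is the two-element crystal. This is the theorem we reprove. It underlies the Peter–Weyl decomposition of [N2]. Level 0 crystals of general affine type were later analysed by heavier methods: PBW bases and extremal weight modules in [BN], and Lakshmibai–Seshadri paths in [NS].

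Paths, walls and domains come from the XXZ spin chain. For a highest weight crystal tensored with a lowest weight crystal of opposite level, the motion of walls and the analogous classification are described in [DFJMN] and [IIJMNT, §2]. In that setting Nakayashiki and Yamada [NY] use wall positions as coordinates. Their parametrization of the spinon basis by two binary words and a sequence of integers [NY, §5] is the closest precedent for our coordinates and our degree formula.

The simplification comes from three observations.

1. The tensor product rules for a path and for its word of wall types minimize the same sequence of numbers. This gives the path–spin correspondence at once.
2. The distance between consecutive walls is twice the domain parameter plus two indicator terms, see (7.1). This identity parametrizes all paths and shows that the parameters are invariant. It replaces the case analysis of domains in [N1, §§7.1–7.3].
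3. A maximal power of $\tilde f_0$ or $\tilde f_1$ lengthens the last run of equal letters in a spin word. This gives connectedness and the list of extremal vectors together.

As a result we need neither the existence theorem for extremal vectors, nor the connectedness theorem for tensor powers of perfect crystals, nor the weight formula in terms of energy functions. All three are used in [N1]. Beyond basic crystal theory we quote only Theorem 3.1 and Proposition 5.1, the two results by which paths are attached to the crystal in the first place.

Sections 2 and 3 fix notation. Section 4 treats spin words. Section 5 gives the path realization (Theorems 5.8 and 7.24 of [N1]), and Section 6 the path–spin correspondence (Theorem 6.1 there). Section 7 proves the classification (Theorems 7.18 and 7.25 and Corollaries 7.19 and 7.28 there).

## 2 Notation and preliminaries

### 2.1 Weights

Let $U=U_q(\widehat{sl}_2)$ and $P=\mathbb Z\Lambda_0\oplus\mathbb Z\Lambda_1\oplus\mathbb Z\delta$, with
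$$\langle h_i,\Lambda_j\rangle=\delta_{ij},\qquad \langle h_i,\delta\rangle=\langle d,\Lambda_i\rangle=0,\qquad \langle d,\delta\rangle=1.$$
Put $\omega=\Lambda_0-\Lambda_1$, so that $\alpha_1=-2\omega$ and $\alpha_0=\delta+2\omega$. Whenever a colour $i\in\{0,1\}$ is under discussion, we write
$$\sigma=(-1)^i=\langle h_i,\omega\rangle .$$
The signs $\pm$ are identified with $\pm1$. The symbol $[X]$ is $1$ if the statement $X$ holds and $0$ otherwise.

### 2.2 Crystals

We use the conventions of [K1]. A crystal is *affine* if its weights lie in $P$, and *classical* if they lie in $P/\mathbb Z\delta$. In an affine crystal we put $\deg b=\langle d,\mathrm{wt}\,b\rangle$, so $\tilde f_i$ lowers the degree by $[i=0]$. A *strict morphism* is a map $B_1\to B_2$, extended by $0\mapsto0$, that preserves $\mathrm{wt},\varepsilon_i,\varphi_i$ and commutes with all $\tilde e_i,\tilde f_i$.

The tensor product rule takes the following form ([KN, Proposition 2.1.1], [K1, §1.3]). For $b=b_1\otimes\cdots\otimes b_N$ set
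$$a_k=\sum_{r<k}\langle h_i,\mathrm{wt}\,b_r\rangle-\varepsilon_i(b_k),\qquad\text{so that}\quad a_k-a_{k-1}=\varphi_i(b_{k-1})-\varepsilon_i(b_k).\tag{2.1}$$
*Then $\varepsilon_i(b)=-\min_k a_k$, and $\tilde f_i$ acts on the last factor at which $a_k$ is minimal.*

The dual crystal $B_1^\vee$ is obtained by negating weights and interchanging $\tilde e_i,\varepsilon_i$ with $\tilde f_i,\varphi_i$. Duality reverses the order of tensor factors.

The crystal $B(\infty)$ of $U^-$ is generated under the $\tilde f_i$ by an element $u_\infty$ of weight $0$, with $\tilde e_iu_\infty=0$ and $\varepsilon_i(u_\infty)=\varphi_i(u_\infty)=0$. Its dual is $B(-\infty)$, and $u_{-\infty}=u_\infty^\vee$. The crystal $T_\lambda=\{t_\lambda\}$ has $\mathrm{wt}\,t_\lambda=\lambda$ and $\varepsilon_i=\varphi_i=-\infty$.

## 3 The crystal of the modified quantum algebra

A crystal is *normal* if $\varepsilon_i(b)$ and $\varphi_i(b)$ are always the numbers of times that $\tilde e_i$ and $\tilde f_i$ can be applied to $b$. For $\lambda\in P$, let $B(Ua_\lambda)$ be the crystal of $Ua_\lambda=U/\sum_hU(q^h-q^{\langle h,\lambda\rangle})$.

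**Theorem 3.1** ([K2, §3]). *The crystal $B(Ua_\lambda)$ is normal and is isomorphic to $B(\infty)\otimes T_\lambda\otimes B(-\infty)$.*

The Weyl group acts on a normal crystal through involutions $S_0,S_1$. With $k=\langle h_i,\mathrm{wt}\,b\rangle$, they are given by $S_ib=\tilde f_i^{\,k}b$ if $k\ge0$ and $S_ib=\tilde e_i^{\,-k}b$ if $k<0$. An element $b$ is *extremal* if, for every $b'$ in its orbit and every $i$, either $\tilde e_ib'=0$ or $\tilde f_ib'=0$.

Write $\tilde f_i^{\max}b=\tilde f_i^{\varphi_i(b)}b$. This equals $b$ if $\tilde f_ib=0$, and equals $S_ib$ if $\tilde e_ib=0$. Hence
$$b\text{ extremal}\ \Longrightarrow\ \tilde f_i^{\max}b\in\{b,\,S_ib\}.\tag{3.1}$$

A strict morphism of normal crystals commutes with $S_i$ and $\tilde f_i^{\max}$. Since it also preserves $\varepsilon_i$ and $\varphi_i$, an element is extremal if and only if its image is.

## 4 Spin crystals

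### 4.1 Words and affinization

Let $B=\{+,-\}$ be the normal classical crystal with $\mathrm{wt}(\pm)=\mp\omega$ whose only arrows are $\tilde f_1(+)=-$ and $\tilde f_0(-)=+$. Its tensor powers are normal, and $B^{\otimes0}$ is the trivial crystal. The affine crystal $\mathrm{Aff}(B^{\otimes n})$ consists of the symbols $z^k\otimes v$ with $k\in\mathbb Z$ and $v\in B^{\otimes n}$. Such a symbol has degree $k$ and the same classical weight, $\varepsilon_i$ and $\varphi_i$ as $v$, and
$$\tilde f_i(z^k\otimes v)=z^{k-[i=0]}\otimes\tilde f_iv,\qquad \tilde e_i(z^k\otimes v)=z^{k+[i=0]}\otimes\tilde e_iv .$$

For a word $\iota\in\{\pm\}^n$ put
$$v(\iota)=(-\iota_1)\otimes\cdots\otimes(-\iota_n),\qquad A_j=\sigma(\iota_1+\cdots+\iota_j)\quad(0\le j\le n).$$
In the rest of this section $n\ge1$.

**Lemma 4.1.** *We have $\varepsilon_i(v(\iota))=-\min_jA_j$. If $A_n$ is minimal, then $\iota_n=-\sigma$ and $\tilde f_iv(\iota)=0$. Otherwise let $A_{j-1}$ be the last minimal term. Then $\tilde f_i$ reverses the letter $\iota_j$, and its local effect is*
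$$(\iota_{j-1},\iota_j,\iota_{j+1})=(-\sigma,\sigma,\sigma)\ \longmapsto\ (-\sigma,-\sigma,\sigma),\tag{4.1}$$
*where letters with index $0$ or $n+1$ are omitted.*

*Proof.* The numbers (2.1) are $a_r=A_{r-1}-[\iota_r=-\sigma]=\min(A_{r-1},A_r)$. This gives $\varepsilon_i$. If $A_n$ is minimal, then $\iota_n=-\sigma$, and $\tilde f_i$ acts on the last factor and kills it. Otherwise $\tilde f_i$ acts on factor $j$. The inequalities $A_{j-2}\ge A_{j-1}$, $A_j>A_{j-1}$ and $A_{j+1}>A_{j-1}$ then force the letters shown in (4.1). ∎

### 4.2 Extremal words

Part (ii) below also follows from the theory of simple crystals [AK]. The idea of reaching extremal vectors by maximal powers of Kashiwara operators comes from [K2, §9] and [AK]. For $B^{\otimes n}$ it can be carried out directly.

**Proposition 4.2.**

*(i) Every element of $B^{\otimes n}$ is carried to $(+)^{\otimes n}$ or $(-)^{\otimes n}$ by a sequence of operators $\tilde f_i^{\max}$.*

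*(ii) These two elements are exactly the extremal vectors of $B^{\otimes n}$.*

*Proof.* (i) Let $\iota$ be non-constant, and choose $i$ with $\sigma=\iota_n$. Apply $\tilde f_i$ as often as possible. By Lemma 4.1, only letters $\sigma$ are reversed, a letter is reversed only when its left neighbour (if any) is $-\sigma$, and the process cannot stop before the last letter has been reversed. So the whole final run of $\sigma$'s is reversed, and it joins the letter $-\sigma$ preceding it. The final run has become longer. Repeat until the word is constant.

(ii) The element $v(\sigma,\dots,\sigma)$ has $\varepsilon_i=0$ and $\varphi_i=n$. On it $S_i=\tilde f_i^{\,n}$ reverses each letter once, and the result is killed by $\tilde f_i$. So the two constant words form one Weyl group orbit and are extremal. By (i) and (3.1), every extremal vector lies in this orbit. ∎

## 5 Path realization at level 0

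From now on we fix a level 0 weight $\lambda=m\omega+l\delta$, with $m,l\in\mathbb Z$.

### 5.1 The crystals $B(\pm\infty)$

Let $B_\infty=\{(y):y\in\mathbb Z\}$ be the classical crystal with
$$\mathrm{wt}(y)=2y\omega,\qquad\tilde f_i(y)=(y-\sigma),\qquad\tilde e_i(y)=(y+\sigma),\qquad\varphi_i(y)=-\varepsilon_i(y)=\sigma y .$$

**Proposition 5.1** ([KKM]). *There is an isomorphism of classical crystals $B(\infty)\cong B(\infty)\otimes B_\infty$ that sends $u_\infty$ to $u_\infty\otimes(0)$.*

Iterating this isomorphism, we can write every $b_1\in B(\infty)$, for large $N$, as
$$b_1=u_\infty\otimes(y_{-N})\otimes\cdots\otimes(y_{-1}).$$
Indeed, $u_\infty$ has this form. The form is preserved by $\tilde f_i$: after increasing $N$ we have $y_{-N}=0$, and then $\tilde f_i$ does not act on the first factor. Thus $B(\infty)$ is in bijection with the finitely supported integer sequences $(y_k)_{k<0}$.

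We have $B_\infty^\vee\cong B_\infty$ by $(y)^\vee\mapsto(-y)$. So, dually, the elements $b_2=(y_0)\otimes\cdots\otimes(y_N)\otimes u_{-\infty}$ of $B(-\infty)$ correspond to the finitely supported sequences $(y_k)_{k\ge0}$. The sequence of $b_2^\vee$ is $(-y_{-1-k})_{k<0}$.

### 5.2 Paths

Let $g_k=0$ for $k<0$ and $g_k=(-1)^km$ for $k\ge0$. A *path* is an integer sequence $p=(p_k)_{k\in\mathbb Z}$ with $p_k=g_k$ for $|k|\gg0$. By Theorem 3.1 and §5.1, the rule
$$b_1\otimes t_\lambda\otimes b_2\longmapsto p,\qquad p_k=y_k+g_k,$$
is a bijection from $B(Ua_\lambda)$ onto the set of paths. We write $\mathcal P_{m,l}$ for this set with the transported affine crystal structure. Put
$$w_k=p_{k-1}+p_k=y_{k-1}+y_k+m[k=0],\qquad a_k=\sigma\sum_{r\le k}w_r .$$

**Theorem 5.2.** *The structure of $\mathcal P_{m,l}\cong B(Ua_\lambda)$ is as follows.*

*(i) We have $\varepsilon_i(p)=-\min_ka_k$. If there is a largest $k$ at which $a_k$ is minimal, then $\tilde f_i$ replaces $p_k$ by $p_k-\sigma$. Otherwise $\tilde f_ip=0$.*

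*(ii) The weight of $p$ is*
$$\mathrm{wt}\,p=\Big(\sum_kw_k\Big)\omega+\Big(l+\frac12\sum_k\big(k|w_k|+y_k\big)\Big)\delta .$$

*Proof.* (i) Choose $N\ge1$ with $y_k=0$ for $|k|\ge N$, and write the element as
$$u_\infty\otimes(y_{-N})\otimes\cdots\otimes(y_{-1})\otimes\big(t_\lambda\otimes(y_0)\big)\otimes(y_1)\otimes\cdots\otimes(y_N)\otimes u_{-\infty}.$$
Number the factors from $-N-1$ to $N+1$. Factor $k$ has $\varphi_i=\sigma y_k$ and $\varepsilon_i=-\sigma(y_k+m[k=0])$, so the numbers (2.1) are our $a_k$. The sequence $(a_k)$ is constant for $k\le-N$ and for $k\ge N$. Hence $\tilde f_i$ never acts on $u_\infty$. It acts on $u_{-\infty}$, giving $0$, exactly when $(a_k)_{k\in\mathbb Z}$ has no last minimal term.

(ii) The classical weight is $(m+2\sum y_k)\omega=(\sum w_k)\omega$. For the degree, we claim that every $b_1\in B(\infty)$ satisfies
$$\deg b_1=\frac12\sum_{k<0}\big(k|w_k|+y_k\big).$$
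Both sides vanish at $u_\infty$. Suppose that $\tilde f_i$, applied to $b_1$ in $B(\infty)$, acts on $(y_k)$. By (2.1) we have $\sigma w_k\le0$, and also $\sigma w_{k+1}>0$ if $k+1<0$. So $|w_k|$ increases by $1$, and $|w_{k+1}|$ decreases by $1$ if $k+1<0$. Whether or not $k+1=0$, the right side changes by
$$\tfrac12\big(k-(k+1)-\sigma\big)=-[i=0],$$
as does the left side. This proves the claim.

Applied to $b_2^\vee$, the claim gives $\deg b_2=\frac12\sum_{k\ge0}(k|w_k|+y_k)$. Finally, $\deg p=\deg b_1+l+\deg b_2$. ∎

*Remark.* Since $2\max(a,-b)=|a+b|+a-b$ and $\sum_k k(y_{k-1}-y_k)=\sum_k y_k$, the degree also equals
$$l+\sum_kk\big(\max(p_{k-1},-p_k)-\max(g_{k-1},-g_k)\big),$$
which is the expression used in [N1].

### 5.3 Walls and domains

A path has $|w_k|$ *walls* at position $k$, and their *type* is the sign of $w_k$. Let $\mathcal P_{m,l}(n)$ be the set of paths with $n$ walls. List the walls from left to right, with positions $x_1\le\cdots\le x_n$ and types $\iota_1,\dots,\iota_n$. Walls at the same position have the same type, so
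$$x_{j+1}-x_j\ge[\iota_j\ne\iota_{j+1}]\qquad(1\le j<n).\tag{5.1}$$

The *domains* are the possibly empty intervals $d_j=\{k:x_j\le k<x_{j+1}\}$ for $0\le j\le n$, where $x_0=-\infty$ and $x_{n+1}=+\infty$. Put
$$s_j=(-1)^{x_j}\iota_j,\qquad t_j=s_1+\cdots+s_j,\qquad t_0=0.$$
Summing the relation $(-1)^kp_k-(-1)^{k-1}p_{k-1}=(-1)^kw_k$ gives
$$p_k=(-1)^kt_j\qquad(k\in d_j).\tag{5.2}$$
In particular $t_n=m$. The integer $t_j$ is the *domain type* of $d_j$. Conversely, any list $(x_j,\iota_j)_{1\le j\le n}$ that satisfies (5.1) and $t_n=m$ is the wall list of exactly one path, namely (5.2).

In terms of walls, Theorem 5.2(ii) says that the classical weight of $p$ is $(\sum_j\iota_j)\omega$ and that
$$\deg p=l+\frac12\sum_jx_j+\frac14\Big(\sum_j\iota_j-m\Big).\tag{5.3}$$

## 6 The path–spin correspondence

Define $\psi:\mathcal P_{m,l}(n)\to B^{\otimes n}$ by $\psi(p)=v(\iota_1,\dots,\iota_n)$.

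**Theorem 6.1.** *The operators $\tilde e_i,\tilde f_i$ preserve the number of walls, and $\psi$ is a strict morphism of classical crystals. If $\tilde f_i$ reverses the $j$-th letter of $\psi(p)$, then the wall list of $\tilde f_ip$ is obtained from that of $p$ by the single change*
$$(x_j,\iota_j)\longmapsto(x_j-1,-\iota_j).\tag{6.1}$$

*Proof.* By definition, $a_k=A_r$ for $k\in d_r$. If $A_r$ is minimal, then $r\in\{0,n\}$ or $\iota_r\ne\iota_{r+1}$, so $d_r$ is non-empty. Therefore $\min a_k=\min A_r$, and $\psi$ preserves $\varepsilon_i$. It preserves classical weights, hence also $\varphi_i$.

If $A_n$ is minimal, then $\tilde f_i$ kills both $p$ and $\psi(p)$. Otherwise let $A_{j-1}$ be the last minimal term. The last minimum of $(a_k)$ is then at the right end $k=x_j-1$ of $d_{j-1}$. So $\tilde f_i$ subtracts $\sigma$ from $w_k$ and from $w_{k+1}$.

Wall $j$ is the first wall at position $k+1$. By (4.1) it has type $\sigma$, and any walls at position $k$ have type $\iota_{j-1}=-\sigma$. Thus one wall of type $\sigma$ disappears at $k+1$, and one of type $-\sigma$ appears at $k$. This is (6.1), and it shows that $\psi$ commutes with $\tilde f_i$.

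By normality, $\tilde e_ip=0$ if and only if $\tilde e_i\psi(p)=0$. If $\tilde e_ip\neq0$, apply what was just proved to $\tilde e_ip$. ∎

## 7 Classification of paths

A path without walls exists only for $m=0$, and it is the zero path. It has weight $l\delta$ and is killed by all $\tilde e_i,\tilde f_i$. It is therefore extremal and forms a component by itself, isomorphic to the one-element component of degree $l$ in $\mathrm{Aff}(B^{\otimes0})$. From now on $n\ge1$.

### 7.1 Domain parameters

An *$m$-domain configuration* is an integer sequence $\vec t=(t_1,\dots,t_{n-1})$ with $|t_j-t_{j-1}|=1$ for $1\le j\le n$, where $t_0=0$ and $t_n=m$. Giving $\vec t$ is the same as giving $s\in\{\pm\}^n$ with sum $m$. Such a configuration exists exactly when $n-|m|\in2\mathbb Z_{\ge0}$.

For $1\le j<n$, the domain $d_j$ is called *critical* if $s_j\ne s_{j+1}$, and its *domain parameter* is
$$c_j=\Big\lfloor\frac{x_{j+1}-x_j-[s_j\ne s_{j+1}]}2\Big\rfloor .$$
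(This is the normalization used in the proofs of [N1]. The formula printed in Definition 7.10 there is larger by $1$ on critical domains.) Let $\mathcal P_{m,l}(n;\vec t;\vec c)$ be the set of paths with $n$ walls, domain types $\vec t$ and domain parameters $\vec c$.

Since $(-1)^{x_j}=s_j\iota_j$, the numerator in the definition of $c_j$ has the parity of $[\iota_j\ne\iota_{j+1}]$. This gives the basic identity
$$\boxed{\,x_{j+1}-x_j=2c_j+[s_j\ne s_{j+1}]+[\iota_j\ne\iota_{j+1}]\,}\tag{7.1}$$
For the same reason there is a unique integer $\nu$ with
$$x_n=2\nu-[s_n=-]-[\iota_n=-].\tag{7.2}$$

**Proposition 7.1.** *The map $p\mapsto(\vec t,\vec c,\iota,\nu)$ is a bijection*
$$\mathcal P_{m,l}(n)\longrightarrow\{m\text{-domain configurations}\}\times\mathbb Z_{\ge0}^{\,n-1}\times\{\pm\}^n\times\mathbb Z .$$
*Increasing $\nu$ by $1$, with the other coordinates fixed, increases $\deg p$ by $n$.*

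*Proof.* Fix $\vec t$, hence $s$, and fix $\iota$. Equations (7.1) and (7.2) match the pairs $(\vec c,\nu)\in\mathbb Z^{n-1}\times\mathbb Z$ bijectively with the $x\in\mathbb Z^n$ such that $(-1)^{x_j}=s_j\iota_j$ for all $j$. Condition (5.1) becomes $2c_j+[s_j\ne s_{j+1}]\ge0$, that is, $c_j\ge0$. By §5.3 this proves the first assertion.

Increasing $\nu$ by $1$ adds $2$ to every $x_j$, so the second assertion follows from (5.3). ∎

### 7.2 Stability

**Proposition 7.2.** *The operators $\tilde e_i$ and $\tilde f_i$ map $\mathcal P_{m,l}(n;\vec t;\vec c)$ into $\mathcal P_{m,l}(n;\vec t;\vec c)\sqcup\{0\}$.*

*Proof.* It suffices to show that the move (6.1) preserves $\vec t$ and $\vec c$. It preserves $s_j=(-1)^{x_j}\iota_j$, hence $\vec t$. Now use (4.1). In the identity (7.1) with index $j-1$, the left side and the last bracket both decrease by $1$. In the identity with index $j$, they both increase by $1$. Nothing else changes, so $\vec c$ is preserved. ∎

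### 7.3 Extremal vectors and connected components

Fix an $m$-domain configuration $\vec t$ and a vector $\vec c\in\mathbb Z_{\ge0}^{n-1}$. Let $p^{(\pm)}_\nu$ be the path with coordinates $(\vec t,\vec c,(\pm,\dots,\pm),\nu)$. By (7.1), these are exactly the elements of $\mathcal P_{m,l}(n;\vec t;\vec c)$ in which every finite domain has its least possible length $2c_j+[s_j\ne s_{j+1}]$.

**Theorem 7.3.**

*(i) The extremal vectors of $\mathcal P_{m,l}(n;\vec t;\vec c)$ are the paths $p_\nu^{(\pm)}$, $\nu\in\mathbb Z$. They form one Weyl group orbit, on which the involutions $S_0,S_1$ act by*
$$S_0p^{(+)}_\nu=\tilde f_0^{\,n}p^{(+)}_\nu=p^{(-)}_\nu,\qquad S_1p^{(-)}_\nu=\tilde f_1^{\,n}p^{(-)}_\nu=p^{(+)}_{\nu-1}.\tag{7.3}$$

*(ii) The sets $\mathcal P_{m,l}(n;\vec t;\vec c)$, together with the zero path when $m=0$, are precisely the connected components of $B(Ua_\lambda)$.*

*Proof.* (i) Since $\psi$ is strict, Proposition 4.2(ii) shows that a path is extremal exactly when all its walls have the same type. If that type is $\sigma$, then $S_i=\tilde f_i^{\,n}$ reverses each wall once. By (6.1) it lowers $x_n$ by $1$, and (7.2) gives (7.3).

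(ii) By Propositions 7.1 and 7.2, the listed sets are non-empty and stable, and they partition the crystal. By Proposition 4.2(i) and the strictness of $\psi$, every element of $\mathcal P_{m,l}(n;\vec t;\vec c)$ is connected to some $p^{(\pm)}_\nu$. These are connected to one another by (7.3). ∎

### 7.4 The affine path–spin correspondence

Put $\widehat\psi(p)=z^{\deg p}\otimes\psi(p)$. For $0\le\rho<n$, let $\mathrm{Aff}(B^{\otimes n})_\rho$ be the connected component containing $z^\rho\otimes(+)^{\otimes n}$.

**Theorem 7.4.** *The map $\widehat\psi:\mathcal P_{m,l}(n)\to\mathrm{Aff}(B^{\otimes n})$ is a strict morphism of affine crystals. For each $\vec t$ and $\vec c$ there is a unique $\rho\in\{0,\dots,n-1\}$ such that $\widehat\psi$ maps the extremal vectors of $\mathcal P_{m,l}(n;\vec t;\vec c)$ onto $\{z^{\rho+kn}\otimes(\pm)^{\otimes n}:k\in\mathbb Z\}$. For this $\rho$, it restricts to an isomorphism*
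$$\mathcal P_{m,l}(n;\vec t;\vec c)\ \xrightarrow{\ \sim\ }\ \mathrm{Aff}(B^{\otimes n})_\rho .$$

*Proof.* The map $\psi$ is strict, and $\tilde e_i,\tilde f_i$ change degrees in the same way in both affine crystals. Hence $\widehat\psi$ is strict.

On $\mathcal P_{m,l}(n;\vec t;\vec c)$, the element $\psi(p)$ determines $\iota$, and then $\deg p$ determines $\nu$ by Proposition 7.1. So the restriction of $\widehat\psi$ is injective. Its image is connected by Theorem 7.3, and stable under $\tilde e_i,\tilde f_i$ by strictness. The image is therefore a connected component.

Finally, Proposition 7.1 gives $\deg p^{(+)}_\nu=\deg p^{(+)}_0+n\nu$, and (7.3) gives $\deg p^{(-)}_\nu=\deg p^{(+)}_{\nu-1}$. So the extremal vectors have the stated image, with $\rho$ the residue of $\deg p^{(+)}_0$ modulo $n$. ∎

*Remark.* The residue $\rho$, which is left implicit in [N1], is given by
$$\rho\equiv l-\sum_{j=1}^{n-1}j\,\big(c_j+[s_j>s_{j+1}]\big)\pmod n .$$
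To see this, insert (7.1) and (7.2) for $p_0^{(+)}$ into $\sum_jx_j=nx_n-\sum_{j<n}j(x_{j+1}-x_j)$. The identities
$$[s_j\ne s_{j+1}]=2[s_j>s_{j+1}]+\tfrac12(s_{j+1}-s_j),\qquad\sum_{j<n}j(s_{j+1}-s_j)=ns_n-m$$
then give $\sum_jx_j=-2\sum_{j<n}j(c_j+[s_j>s_{j+1}])-\frac12(n-m)$. Now apply (5.3).

The *depth parameter* of [N1] is $\lfloor\deg p/n\rfloor$. By Proposition 7.1 it differs from $\nu$ by an integer depending only on the other coordinates, so it can be used in place of $\nu$. Hence the elements of $B(Ua_\lambda)$ other than the zero path correspond bijectively to the following data:

- a number of walls $n\ge1$ with $n-|m|\in2\mathbb Z_{\ge0}$;
- an $m$-domain configuration $(t_1,\dots,t_{n-1})$;
- domain parameters $(c_1,\dots,c_{n-1})\in\mathbb Z_{\ge0}^{n-1}$;
- wall types $(\iota_1,\dots,\iota_n)\in\{\pm\}^n$;
- a depth parameter in $\mathbb Z$.

The first three specify the connected component, and the last two specify the element within it.

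## References

[AK] T. Akasaka and M. Kashiwara, *Finite-dimensional representations of quantum affine algebras*, Publ. RIMS 33 (1997), 839–867.

[BLM] A. Beilinson, G. Lusztig and R. MacPherson, *A geometric setting for the quantum deformation of $GL_n$*, Duke Math. J. 61 (1990), 655–677.

[BN] J. Beck and H. Nakajima, *Crystal bases and two-sided cells of quantum affine algebras*, Duke Math. J. 123 (2004), 335–402.

[DFJMN] B. Davies, O. Foda, M. Jimbo, T. Miwa and A. Nakayashiki, *Diagonalization of the XXZ Hamiltonian by vertex operators*, Comm. Math. Phys. 151 (1993), 89–153.

[IIJMNT] M. Idzumi, K. Iohara, M. Jimbo, T. Miwa, T. Nakashima and T. Tokihiro, *Quantum affine symmetry in vertex models*, Int. J. Mod. Phys. A 8 (1993), 1479–1511.

[K1] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993), 839–858.

[K2] M. Kashiwara, *Crystal bases of modified quantized enveloping algebra*, Duke Math. J. 73 (1994), 383–413.

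[KKM] S.-J. Kang, M. Kashiwara and K. C. Misra, *Crystal bases of Verma modules for quantum affine Lie algebras*, Compositio Math. 92 (1994), 299–325.

[KN] M. Kashiwara and T. Nakashima, *Crystal graphs for representations of the $q$-analogue of classical Lie algebras*, J. Algebra 165 (1994), 295–345.

[L] G. Lusztig, *Canonical bases in tensor products*, Proc. Nat. Acad. Sci. USA 89 (1992), 8177–8179.

[N1] T. Nakashima, *Crystallized structure for level 0 part of modified quantum affine algebra*, arXiv:q-alg/9506023.

[N2] T. Nakashima, *Crystallized Peter–Weyl type decomposition for level 0 part of modified quantum algebra $\widetilde U_q(\widehat{sl}_2)_0$*, arXiv:q-alg/9510006.

[NS] S. Naito and D. Sagaki, *Crystal structure of the set of Lakshmibai–Seshadri paths of a level-zero shape for an affine Lie algebra*, arXiv:math/0510017.

[NY] A. Nakayashiki and Y. Yamada, *Crystalizing the spinon basis*, arXiv:hep-th/9504052.
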